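# A short proof of the fixed point formula for extended tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boltje and McHugh decomposed the fixed points of an extended tensor product of sets with group actions into induced tensor products of fixed point sets. We prove their theorem by a single computation of the fibres of their comparison map. Each fibre is an image of the set of splittings of a group extension, and their hypothesis says that this extension has trivial kernel. The proof uses only the definitions. The same computation shows that the hypothesis can be weakened to a coprimality condition.

## 1. Introduction

### 1.1 The theorem

Groups and sets are finite, and actions are on the left. We write ${}^ta=tat^{-1}$, and $X_u$ denotes the stabilizer of $u$ in $X$. For groups $A\le B$ and an $A$-set $S$, the $B$-set $\operatorname{Ind}_A^B S$ consists of the symbols $b\otimes s$, subject to $ba\otimes s=b\otimes as$ for $a\in A$.

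For subgroups $X\le G\times H$ and $Y\le H\times K$, put

$$
\begin{aligned}
X*Y&=\{(g,k): (g,h)\in X\text{ and }(h,k)\in Y\text{ for some }h\in H\},\\
k(X,Y)&=\{h\in H: (1,h)\in X\text{ and }(h,1)\in Y\}.
\end{aligned}
$$

Let $U$ be an $X$-set and $V$ a $Y$-set. Their *extended tensor product* $U\hat\otimes_{X,Y}V$ is the set of orbits of $k(X,Y)$ on $U\times V$, where $h(u,v)=((1,h)u,(h,1)v)$. The orbit of $(u,v)$ is written $u\otimes v$. The group $X*Y$ acts by

$$
(g,k)(u\otimes v)=(g,h)u\otimes(h,k)v,
$$

for any $h$ with $(g,h)\in X$ and $(h,k)\in Y$.

Fix $Z\le X*Y$, and put

$$
\begin{aligned}
N&=N_{X*Y}(Z),\\
T&=\{(g,h,k): (g,h)\in X,\ (h,k)\in Y,\ (g,k)\in N\},\\
\Omega&=\{\omega\in\operatorname{Hom}(Z,H): (g,\omega(g,k))\in X,\ (\omega(g,k),k)\in Y\text{ for all }(g,k)\in Z\}.
\end{aligned}
$$

The group $T$ acts on $\Omega$ by ${}^{(g,h,k)}\omega=c_h\circ\omega\circ c_{(g,k)}^{-1}$, where $c_x$ is conjugation by $x$. For $\omega\in\Omega$, let $N^\omega$ be the image of $T_\omega$ under $(g,h,k)\mapsto(g,k)$, and put

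$$
\begin{aligned}
X(\omega)&=\{(g,\omega(g,k)):(g,k)\in Z\}, &\qquad \tilde X(\omega)&=N_X(X(\omega)),\\
Y(\omega)&=\{(\omega(g,k),k):(g,k)\in Z\}, &\qquad \tilde Y(\omega)&=N_Y(Y(\omega)).
\end{aligned}
$$

Let $R$ be any set of representatives for the $T$-orbits on $\Omega$.

**Theorem A** (Boltje–McHugh [BM, Theorem 1.1]). *Suppose that $k(X_u,Y_v)=1$ for all $u\in U$ and $v\in V$. Then*

$$
\eta:\ \bigsqcup_{\omega\in R}\operatorname{Ind}_{N^\omega}^{N}\operatorname{Res}^{\tilde X(\omega)*\tilde Y(\omega)}_{N^\omega}\Bigl(U^{X(\omega)}\,\hat\otimes_{\tilde X(\omega),\tilde Y(\omega)}\,V^{Y(\omega)}\Bigr)\longrightarrow\bigl(U\hat\otimes_{X,Y}V\bigr)^Z,
$$

$$
n\otimes(u\otimes v)\longmapsto n\cdot(u\otimes v),
$$

*is an isomorphism of $N$-sets, natural in $U$ and $V$.*

### 1.2 Previous work

Boltje and Danz [BD, Theorem 2.3] proved a formula of this kind for ordinary tensor products of left-free bisets. The general theorem is the main result of [BM], where it is applied to the Brauer construction and to $p$-permutation equivalences.

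The proof in [BM] is the only proof of the full statement that I know. After several preparatory lemmas, it establishes injectivity in three stages: on each inner tensor product, on each induced summand, and across summands. Surjectivity is a fourth argument.

Two ideas used below are known.

- Boltje [B, 2.6–2.8] described the extended tensor product as restriction to a fibre product followed by deflation. The group $L$ in Section 2 is that fibre product.
- For a free action of a normal subgroup, the $Z$-fixed points of the orbit space are classically described through subgroups mapping isomorphically onto $Z$. See Lashof and May [LM], and also [GMM].

I borrow these points of view, but use no result from those papers or from [BM].

### 1.3 What is new

The main contribution is the proof of Theorem A in Section 2. It replaces the four arguments of [BM] by one description of the fibres of $\eta$, the surjection (5) below. That description holds for arbitrary $U$ and $V$. The hypothesis on stabilizers is used once, at the end.

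As a by-product, Section 3 gives the following extension, which is not in [BM].

**Theorem B.** *The conclusion of Theorem A holds whenever $|k(X_u,Y_v)|$ is coprime to $|Z|$ for every pair $(u,v)$ such that $u\otimes v$ is fixed by $Z$.*

## 2. Proof of Theorem A

### 2.1 The map $\eta$

We first rewrite the definitions and check that $\eta$ makes sense. Here $U$ and $V$ are arbitrary.

Consider the group

$$
L=\{(g,h,k):(g,h)\in X,\ (h,k)\in Y\}
$$

and the surjective homomorphism $\pi:L\to X*Y$, $(g,h,k)\mapsto(g,k)$. Through its projections to $X$ and $Y$, the group $L$ acts on $W=U\times V$. For $w=(u,v)$ write $[w]=u\otimes v$. By definition, $[w]$ is the orbit of $w$ under $\ker\pi=1\times k(X,Y)\times1$, and

$$
\pi(t)[w]=[tw]\qquad(t\in L).\tag{1}
$$

The fibres of $\pi$ are the cosets of $\ker\pi$. Hence, for $x\in X*Y$,

$$
x[w']=[w]\iff tw'=w\ \text{ for some }t\in L\text{ with }\pi(t)=x.\tag{2}
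$$

Call a subgroup of $L$ a **lift** if $\pi$ maps it isomorphically onto $Z$. The lifts are exactly the graphs

$$
A_\omega=\{(g,\omega(g,k),k):(g,k)\in Z\}\qquad(\omega\in\Omega).
$$

The group $T=\pi^{-1}(N)$ permutes the lifts by conjugation, and this is the stated action on $\Omega$. Thus $T_\omega$ is the normalizer of $A_\omega$ in $T$, and $N^\omega=\pi(T_\omega)$.

The projections of $A_\omega$ to $X$ and $Y$ are $X(\omega)$ and $Y(\omega)$. It follows that $U^{X(\omega)}\times V^{Y(\omega)}=W^{A_\omega}$, and that $T_\omega$ projects into $\tilde X(\omega)$ and $\tilde Y(\omega)$. In particular, $N^\omega\le\tilde X(\omega)*\tilde Y(\omega)$. Write $[w]_\omega$ for the class of $w\in W^{A_\omega}$ in $U^{X(\omega)}\hat\otimes_{\tilde X(\omega),\tilde Y(\omega)}V^{Y(\omega)}$. By the definition of the action on this set,

$$
\pi(s)[w]_\omega=[sw]_\omega\qquad(s\in T_\omega).\tag{3}
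$$

The map $[w]_\omega\mapsto[w]$ is well defined because $k(\tilde X(\omega),\tilde Y(\omega))\le k(X,Y)$. By (1) and (3), it is $N^\omega$-equivariant and its values are fixed by $\pi(A_\omega)=Z$. So

$$
\eta(n\otimes[w]_\omega)=n[w]
$$

is a well-defined map of $N$-sets. It is natural: equivariant maps $U\to U'$ and $V\to V'$ give an $L$-map $f:W\to U'\times V'$, and both routes around the naturality square send $n\otimes[w]_\omega$ to $n[f(w)]$.

### 2.2 The fibres of $\eta$

Fix $w=(u,v)\in W$ such that $Z$ fixes $[w]$. We must show that $\eta^{-1}([w])$ has exactly one element.

By (2), an element $n\otimes[w']_\omega$ lies in this fibre if and only if $n=\pi(t)$ and $w'=t^{-1}w$ for some $t\in T$. Also, $t^{-1}w\in W^{A_\omega}$ if and only if ${}^tA_\omega\le L_w$. Therefore

$$
\eta^{-1}([w])=\bigl\{\pi(t)\otimes[t^{-1}w]_\omega\ :\ \omega\in R,\ t\in T,\ {}^tA_\omega\le L_w\bigr\}.\tag{4}
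$$

Every lift has the form ${}^tA_\omega$ with $\omega\in R$ and $t\in T$, and it determines $\omega$ and the coset $tT_\omega$. For $s\in T_\omega$, equation (3) gives

$$
\pi(ts)\otimes[s^{-1}t^{-1}w]_\omega=\pi(t)\otimes[t^{-1}w]_\omega .
$$

So the element in (4) depends only on the lift ${}^tA_\omega$, and we obtain a surjection

$$
\{\text{lifts contained in }L_w\}\twoheadrightarrow\eta^{-1}([w]),\qquad {}^tA_\omega\longmapsto\pi(t)\otimes[t^{-1}w]_\omega.\tag{5}
$$

Taking $w'=w$ in (2) shows that $Z\le\pi(L_w)$. The kernel of $\pi$ on $L_w$ is $1\times k(X_u,Y_v)\times1$, which is trivial by hypothesis. Hence $L_w$ contains exactly one lift, namely $L_w\cap\pi^{-1}(Z)$. By (5), the fibre has exactly one element. This proves Theorem A. $\qquad\blacksquare$

## 3. Weakening the hypothesis

Let $U$ and $V$ be arbitrary again, and let $w=(u,v)$ be such that $Z$ fixes $[w]$. Put

$$
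E_w=L_w\cap\pi^{-1}(Z),\qquad C_w=L_w\cap\ker\pi\cong k(X_u,Y_v).
$$

Since $Z\le\pi(L_w)$, we have an extension

$$
1\longrightarrow C_w\longrightarrow E_w\overset{\pi}{\longrightarrow}Z\longrightarrow1.\tag{6}
$$

The lifts contained in $L_w$ are exactly the complements to $C_w$ in $E_w$.

**Proposition.** *The fibre $\eta^{-1}([w])$ is nonempty if and only if (6) splits. Its cardinality is at most the number of $C_w$-conjugacy classes of complements to $C_w$ in $E_w$.*

*Proof.* The surjection (5) was obtained with no hypothesis on stabilizers, and it gives the first claim. Replacing $t$ by $ct$ with $c\in C_w$ changes neither $\pi(t)$ nor $t^{-1}w$. So (5) is constant on $C_w$-conjugacy classes, which gives the second claim. $\blacksquare$

*Proof of Theorem B.* The Schur–Zassenhaus theorem [I, Chapter 3] states that if $C$ is a normal subgroup of a finite group $E$ and $|C|$ is coprime to $|E/C|$, then $C$ has a complement in $E$, and any two complements are conjugate in $E$. They are then conjugate under $C$, since $E=CA$ for any complement $A$. Apply this to (6). By the proposition, every fibre of $\eta$ has exactly one element. Equivariance and naturality were checked in Section 2.1. $\blacksquare$

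The conjugacy part of Schur–Zassenhaus relies on the odd order theorem in general, but not when $Z$ is solvable, for instance when $Z$ is a $p$-group. Neither theorem is used in the proof of Theorem A.

**Examples.** Without coprimality, both injectivity and surjectivity can fail. Let $G$ have prime order $p$. Take $K=1$, $Y=H\times1$ and $Z=G\times1$, and let $U$ and $V$ be single points. In both cases below, $k(X_u,Y_v)$ has order $p$ and the target of $\eta$ is a single point.

1. Let $H$ have order $p$ and $X=G\times H$. Then $\Omega$ has $p$ elements and $T$ acts trivially on it. The source of $\eta$ has $p$ points.
2. Let $H$ be cyclic of order $p^2$ and $X=\{(q(h),h):h\in H\}$ for a surjective homomorphism $q:H\to G$. Since $q$ does not split, $\Omega$ is empty, and so is the source of $\eta$.

## 4. Comparison with the original proof

The proof in [BM] starts from two elements with the same image and shows that they agree. Each of its three injectivity stages has its own calculation, which places an element of the form ${}^h\omega'(z')\,\omega(z)^{-1}$ in some group $k(X_u,Y_v)$. Two of these calculations are in [BM, Lemma 4.2], and the third is in the final proof. They are combined using an injectivity criterion for maps out of induced sets [BM, Lemma 2.5].

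Section 2 needs neither that criterion nor any of the three calculations. It lists the elements of a fibre, allowing repetitions, and finds that the list has one entry. In particular, it never has to prove that a given element lies in $k(\tilde X(\omega),\tilde Y(\omega))$. Deducing Theorem A from the classical decomposition of [LM] would still require such a comparison, because the pieces of that decomposition are quotients by centralizers, whereas the inner tensor products in Theorem A are defined through normalizers.

The preparation is also shorter. The universal property [BM, Proposition 2.13] and the auxiliary $T$-set $\Gamma$ of pairs of subgroups [BM, 3.2–3.5] are not needed. What is needed of [BM, Lemmas 2.14 and 3.1] is proved in the last paragraph of Section 2.2. The containment in [BM, Lemma 3.7] follows in Section 2.1 from the fact that $T_\omega$ normalizes the graph of $\omega$.
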